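\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\m}{\mathbf{m}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\title{\sffamily\bfseries Fourth roots and Malle's conjecture\\ for fair counting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using fourth roots of integers, of the theorem of Koymans and Pagano that Malle's conjecture for the product of ramified primes fails for infinitely many groups of nilpotency class $2$.
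\end{abstract}

\section{Introduction}
\subsection{Malle's conjecture}
A basic problem of arithmetic statistics is to count the number fields with a given Galois group. Malle \cite{Malle} predicted that the number of such fields with discriminant up to $X$ grows like a power of $X$ times a power of $\log X$, and he gave a group-theoretic recipe for both exponents. Kl\"uners \cite{Kluners} showed that the recipe for the second exponent can fail, because too many fields may contain one fixed cyclotomic field.

\subsection{Fair counting functions}
The discriminant gives different weights to different types of ramification. Among the \emph{fair counting functions} proposed by Wood \cite{Wood} as a replacement, the simplest is the product $\mathfrak{f}(K)$ of the prime numbers that ramify in $K$. For a finite group $G$ we put
\[
N(G, X) := |\{K \subseteq \mathbb{C} : K/\Q \text{ Galois}, \ \Gal(K/\Q) \cong G, \ \mathfrak{f}(K) \leq X\}|.
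\]
For $g, h \in G$ we write $g \sim h$ if $h$ is conjugate to $g^r$ for some $r$ coprime to $|G|$. Over $\Q$, Malle's recipe then reads as follows, see \cite[Conjecture 1.2]{KP} and compare \cite[Question 4.3]{EV}.

\begin{conjecture}
\label{cMalle}
For every non-trivial finite group $G$ there is a constant $c(G, \Q) > 0$ with
\[
N(G, X) \sim c(G, \Q) X (\log X)^{b(G, \Q)}, \qquad b(G, \Q) := -1 + |(G - \{\textup{id}\})/{\sim}|.
\]
\end{conjecture}

\subsection{Results}
Our aim is a simple proof of the main theorem of Koymans and Pagano.

\begin{theorem}[{\cite[Theorem 1.3]{KP}}]
\label{tMain}
Conjecture \ref{cMalle} is false for infinitely many groups $G$ of nilpotency class $2$. For these groups $b(G, \Q)$ is too small: we have $N(G, X) \gg_G X (\log X)^{b'}$ for some $b' > b(G, \Q)$ and all large $X$.
\end{theorem}

We use the groups
\[
W_n := (\Z/4\Z)^n \rtimes \{\pm 1\}, \qquad (u, \epsilon)(u', \epsilon') = (u + \epsilon u', \epsilon \epsilon').
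\]

\begin{theorem}
\label{tWn}
For every $n \geq 1$ the group $W_n$ has nilpotency class $2$, and as $X \to \infty$
\[
N(W_n, X) \gg_n X (\log X)^{4^n - 2}, \qquad \text{whereas} \qquad b(W_n, \Q) = \frac{4^n + 3 \cdot 2^n}{2} - 2.
\]
\end{theorem}

The first exponent exceeds the second by $2^{n - 1}(2^n - 3)$, so the groups $W_n$ with $n \geq 2$ prove Theorem \ref{tMain}. The first of them has order $32$, with exponent at least $14$ instead of $12$.

The whole argument is that the fields $\Q(i, \sqrt[4]{a_1}, \dots, \sqrt[4]{a_n})$ typically have Galois group $W_n$, and that a prime can be made to ramify in $4^n - 1$ ways, by choosing its exponents in $a_1, \dots, a_n$ modulo $4$. On the other hand, $W_n$ has only about $4^n/2$ conjugacy classes.

Koymans and Pagano use different groups, for which they also determine the size of the offending family of fields asymptotically. This is not needed for Theorem \ref{tMain}, but radicals give a short proof of it too. Their group $G_n$ is the set $(\Z/3\Z)^n \times \Z/3\Z \times (\Z/9\Z)^n$ with the law
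\begin{align}
\label{eLaw}
(c, t, a)(c', t', a') = (c + c' + t \bar{a}', t + t', a + a'),
\end{align}
where a bar denotes reduction modulo $3$. Put $\phi(c, t, a) := t$. We write $G_\Q$ for the absolute Galois group of $\Q$, and $\mathfrak{f}(\psi)$ for the product of the primes at which a homomorphism $\psi$ from $G_\Q$ to a finite group ramifies. All maps on Galois groups are assumed continuous.

\begin{theorem}[{\cite[Theorem 1.6]{KP}}]
\label{tGn}
Let $n \geq 1$ and let $\rho: G_\Q \rightarrow \Z/3\Z$ be a character cutting out $\Q(\zeta_9 + \zeta_9^{-1})$. The number of surjective homomorphisms $\psi: G_\Q \rightarrow G_n$ with $\phi \circ \psi = \rho$ and $\mathfrak{f}(\psi) \leq X$ is asymptotic to
\[
\frac{27^n X (\log X)^{\alpha - 1}}{3 \, \Gamma(\alpha)} \prod_p \left(1 + \frac{(9^n - 1)\mathbf{1}_{p \equiv 4, 7 \bmod 9} + (27^n - 1)\mathbf{1}_{p \equiv 1 \bmod 9}}{p}\right) \left(1 - \frac{1}{p}\right)^\alpha,
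\]
where $\alpha := \frac{9^n - 1}{3} + \frac{27^n - 1}{6}$.
\end{theorem}

\subsection{Comparison with previous results}
The proof of Theorem \ref{tMain} in \cite{KP} solves central embedding problems by the local-global principle for $H^2(G_\Q, \Z/3\Z)$, parametrizes the solutions by generators of the maximal pro-$3$ quotient of $G_\Q$, and counts them by a theorem of Selberg--Delange type. Its first group $G_2$ has order $3^7$. In our proof the fields are written down, so there is no embedding problem to solve. We use no class field theory and no theorem on the distribution of primes, only Kummer theory and the average order of the divisor functions.

Several ideas are borrowed, and the closest earlier works are
\begin{itemize}
\item Kl\"uners \cite{Kluners} and T\"urkelli \cite{Turkelli}, for the idea of fixing a cyclotomic subfield;
\item Koymans--Pagano \cite{KP}, for the idea of gluing $n$ copies of one small group along the cyclotomic quotient. In our case the small group is dihedral of order $8$, and the exponent $4^n - 2$ is the one predicted by \cite[Conjecture 5.1]{KP} for the subfield $\Q(i)$;
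\item Shankar--Thorne \cite{ST}, who show, using a count of Cohen--Morra \cite{CM}, that pure cubic fields make up a positive proportion of cubic fields ordered by $\mathfrak{f}$. There the radical extensions change the leading constant but not the exponent;
\item Loughran--Santens \cite{LS}, who disprove Conjecture \ref{cMalle} for certain dihedral groups of odd degree, and Wang \cite{Wang}, who disproves it for $C_\ell \wr C_{\ell - 1}$ with $\ell \geq 5$ prime and for $C_{\ell^2} \wr C_\ell$ with $\ell \geq 3$ prime. None of these groups is nilpotent of class $2$;
\item Alberts--O'Dorney \cite{AO} and Darda--Yasuda \cite{DY}, who count torsors under arbitrary finite Galois modules by harmonic analysis. In their language we have chosen the module to be $\mu_4^n$, for which that machinery is unnecessary.
\end{itemize}
The contribution of this note is the observation that radical extensions already give counterexamples of class $2$. We have not found the groups $W_n$ used for this purpose before.

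\subsection{Overview of the paper}
We construct the fields in Section \ref{sGroup}, count them in Section \ref{sFields} and compute $b(W_n, \Q)$ in Section \ref{sConjugacy}. This completes the proof of Theorems \ref{tWn} and \ref{tMain}. Section \ref{sKP} is an independent supplement which proves Theorem \ref{tGn}.

\section{The construction}
\label{sGroup}
Fix $n \geq 1$. Let $q_1, \dots, q_n$ be the first $n$ odd primes and put $Q := 2 q_1 \cdots q_n$.

\begin{mydef}
A tuple $\m = (m_1, \dots, m_n)$ of positive integers is \emph{admissible} if each $m_j$ is coprime to $Q$ and not divisible by the fourth power of a prime. In this case we put
\[
a_j := q_j m_j, \qquad K_\m := \Q(i, \sqrt[4]{a_1}, \dots, \sqrt[4]{a_n}).
\]
\end{mydef}

Let $F := \Q(i)$. Kummer theory \cite[Chapter VI, \S 8]{Lang} states that, for a finite subgroup $\Delta$ of $F^\ast/F^{\ast 4}$, the field $F(\sqrt[4]{\Delta})$ has degree $|\Delta|$ over $F$ and determines $\Delta$.

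\begin{lemma}
\label{lFields}
For admissible $\m$, the field $K_\m$ is Galois over $\Q$ with group $W_n$, and every prime ramifying in it divides $Q m_1 \cdots m_n$. Different admissible tuples give different fields.
\end{lemma}

\begin{proof}
An odd prime $p$ is unramified in $F$, so the $p$-adic valuation extends to a valuation $v_p: F^\ast \rightarrow \Z$, which we fix. Let $\Delta$ be the subgroup of $F^\ast/F^{\ast 4}$ generated by $a_1, \dots, a_n$. The map
\[
(v_{q_1}, \dots, v_{q_n}): \Delta \rightarrow (\Z/4\Z)^n
\]
sends $a_j$ to the $j$-th standard basis vector, so it is an isomorphism. Hence $[K_\m : \Q] = 2 \cdot 4^n$. Moreover, $K_\m$ determines $\Delta$, and therefore the class of $a_j$, as the preimage of the $j$-th basis vector. This class determines $v_p(m_j) \in \{0, 1, 2, 3\}$ for all $p \nmid Q$. So $K_\m$ determines $\m$.

The field $K_\m$ is the splitting field of the polynomials $x^4 - a_j$, whose discriminants are $-2^8 a_j^3$. It is therefore Galois and unramified at the primes not dividing $Q m_1 \cdots m_n$. An automorphism $\sigma$ of $K_\m$ is determined by the pair $(u, \epsilon) \in W_n$ with
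\[
\sigma(\sqrt[4]{a_j}) = i^{u_j} \sqrt[4]{a_j}, \qquad \sigma(i) = i^\epsilon,
\]
and composition of automorphisms gives the group law of $W_n$. Thus $\Gal(K_\m/\Q)$ embeds in $W_n$, and both groups have order $2 \cdot 4^n$.
\end{proof}

\section{Finding many fields}
\label{sFields}

\begin{proposition}
\label{pCount}
We have $N(W_n, X) \gg_n X (\log X)^{4^n - 2}$ as $X \to \infty$.
\end{proposition}

\begin{proof}
Put $k := 4^n - 1$. Let $f(d)$ be the number of admissible $\m$ for which $d$ is the product of the primes dividing $m_1 \cdots m_n$. Lemma \ref{lFields} gives
\[
N(W_n, X) \geq \sum_{d \leq X/Q} f(d).
\]
If $d$ is squarefree and coprime to $Q$, then such an $\m$ is the choice of a non-zero vector $(v_p(m_j))_j \in \{0, 1, 2, 3\}^n$ for each $p \mid d$. So $f$ is multiplicative and supported on squarefree integers, with $f(p) = k$ for $p \nmid Q$ and $f(p) = 0$ for $p \mid Q$.

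We finish with the standard comparison with a divisor function. Let $T_k(x)$ be the number of $k$-tuples of positive integers with product at most $x$. From $T_1(x) = \lfloor x \rfloor$ and $T_{j + 1}(x) = \sum_{t \leq x} T_j(x/t)$, induction gives the classical estimates
\[
T_k(x) \leq x (1 + \log x)^{k - 1} \quad (x \geq 1), \qquad T_k(x) \sim \frac{x (\log x)^{k - 1}}{(k - 1)!} \quad (x \to \infty).
\]
We have $\sum_d f(d) d^{-s} = \zeta(s)^k H(s)$ with
\[
H(s) = \sum_{e \geq 1} \frac{h(e)}{e^s} := \prod_p \left(1 + \frac{f(p)}{p^s}\right) \left(1 - \frac{1}{p^s}\right)^k.
\]
For $p \nmid Q$ the Euler factor is a fixed polynomial in $p^{-s}$ without linear term. Hence $\sum_e |h(e)|/e$ converges and $H(1) > 0$. By dominated convergence,
\[
\frac{1}{x (\log x)^{k - 1}} \sum_{d \leq x} f(d) = \sum_{e \leq x} h(e) \frac{T_k(x/e)}{x (\log x)^{k - 1}} \longrightarrow \frac{H(1)}{(k - 1)!} > 0.
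\]
Now take $x = X/Q$.
\end{proof}

\section{Counting conjugacy classes}
\label{sConjugacy}

\begin{proposition}
\label{pClasses}
The group $W_n$ has nilpotency class $2$, and $b(W_n, \Q) = (4^n + 3 \cdot 2^n)/2 - 2$.
\end{proposition}

\begin{proof}
Write $V := (\Z/4\Z)^n$. Conjugation in $W_n$ is given by
\[
(w, \delta)(u, \epsilon)(w, \delta)^{-1} = (\delta u + (1 - \epsilon) w, \epsilon).
\]
So $W_n$ is not abelian, while $2V \times \{1\}$ is central with abelian quotient. This is the first claim.

By the same formula, the conjugacy classes are the $(4^n + 2^n)/2$ sets $\{u, -u\} \times \{1\}$ and the $2^n$ sets $(u + 2V) \times \{-1\}$. Each is closed under inversion and $W_n$ has exponent $4$, so they are also the classes of $\sim$. Discarding the identity and subtracting $1$ gives the second claim.
\end{proof}

Propositions \ref{pCount} and \ref{pClasses} prove Theorem \ref{tWn}, and with it Theorem \ref{tMain}.

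\section{The groups of Koymans and Pagano}
\label{sKP}
We now prove Theorem \ref{tGn}. Put $\zeta := e^{2 \pi i/9}$, $\omega := \zeta^3$ and $E := \Q(\omega)$. The automorphism $(c, t, a) \mapsto (-c, -t, a)$ of $G_n$ exchanges the two choices of $\rho$, so we may assume that
\[
\sigma(\zeta)^{\epsilon(\sigma)} = \zeta^{1 + 3\rho(\sigma)} \qquad (\sigma \in G_\Q),
\]
where $\epsilon: G_\Q \rightarrow \{\pm 1\}$ is the character of $E$. For $d$ squarefree and coprime to $3$, let $\Omega_d \subseteq \mathbb{C}$ be the maximal algebraic extension of $\Q$ unramified at all prime numbers not dividing $3d$, and put $\mathcal{G}_d := \Gal(\Omega_d/\Q)$. By equation (\ref{eLaw}), a map $\psi = (c, \rho, a): \mathcal{G}_d \rightarrow G_n$ is a homomorphism if and only if $a$ is a homomorphism and
\begin{align}
\label{eCochain}
c(\sigma \tau) = c(\sigma) + c(\tau) + \rho(\sigma) \bar{a}(\tau).
\end{align}
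The next lemma solves this equation with a ninth root and without introducing new ramification. It replaces both \cite[Lemma 2.1]{KP} and the parametrization \cite[Theorem 3.3]{KP}. Behind it is the classical relation between the Bockstein map and the cup product with a root of unity, which goes back to Albert's embedding criterion for cyclic fields \cite{Albert}.

\begin{lemma}
\label{lLift}
For every homomorphism $a: \mathcal{G}_d \rightarrow (\Z/9\Z)^n$, equation (\ref{eCochain}) has a solution $c: \mathcal{G}_d \rightarrow (\Z/3\Z)^n$.
\end{lemma}

\begin{proof}
Working one coordinate at a time, we may take $n = 1$. By Hilbert's Theorem 90 there is $y \in \Omega_d^\ast$ with $\sigma(y) = \omega^{a(\sigma)} y$ for all $\sigma \in \ker(\epsilon)$. Then $\beta := y^3$ lies in $E^\ast$. As $\Z[\omega]$ has unique factorization, we can scale $y$ by an element of $E^\ast$ to make $\beta$ a cubefree element of $\Z[\omega]$. Each prime factor of $\beta$ then ramifies in $E(y)/E$, and so divides $3d$. Therefore $\Omega_d$ contains all ninth roots of $\beta$.

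Choose $z \in \Omega_d$ with $z^3 = y$, write $\iota$ for complex conjugation and put $\gamma := \iota(z)/z$. The action $\sigma \star x := \sigma(x)^{\epsilon(\sigma)}$ of $\mathcal{G}_d$ on $\Omega_d^\ast$ fixes $\gamma^9 = \iota(\beta)/\beta$. So $\sigma \star \gamma = \zeta^{\kappa(\sigma)} \gamma$ for a map $\kappa: \mathcal{G}_d \rightarrow \Z/9\Z$, and expanding $\sigma \star (\tau \star \gamma)$ gives
\begin{align}
\label{eKappa}
\kappa(\sigma \tau) = \kappa(\sigma) + \kappa(\tau) + 3 \rho(\sigma) \kappa(\tau).
\end{align}
In particular $\bar{\kappa}$ is a homomorphism. For $\sigma \in \ker(\epsilon)$, the equality $a(\iota \sigma \iota) = a(\sigma)$ shows that $\sigma(\iota(y)) = \omega^{-a(\sigma)} \iota(y)$. Since $\gamma^3 = \iota(y)/y$, we get
\[
\omega^{\kappa(\sigma)} = \sigma(\gamma^3)/\gamma^3 = \omega^{-2a(\sigma)} = \omega^{a(\sigma)}.
\]
Thus the homomorphisms $\bar{\kappa}, \bar{a}: \mathcal{G}_d \rightarrow \Z/3\Z$ agree on a subgroup of index $2$, and hence everywhere. By equation (\ref{eKappa}), the map $c := (\kappa - a)/3$ satisfies equation (\ref{eCochain}).
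\end{proof}

To get the leading constant we use the same analytic input as \cite{KP}, namely the following case of \cite[Theorem 1]{GK}. Let $f \geq 0$ be multiplicative and supported on squarefree integers. Suppose that $f(p)$ depends only on $p \bmod 9$, with average $\nu > 0$ over the six invertible classes. Then
\begin{align}
\label{eSD}
\sum_{d \leq x} f(d) \sim \frac{x (\log x)^{\nu - 1}}{\Gamma(\nu)} \prod_p \left(1 + \frac{f(p)}{p}\right) \left(1 - \frac{1}{p}\right)^\nu.
\end{align}
The hypothesis of \cite{GK} holds by the prime number theorem for progressions modulo $9$.

\begin{proof}[Proof of Theorem \ref{tGn}]
Put $B := (\Z/3\Z)^n \times (\Z/9\Z)^n$. For each $a$, the solutions of equation (\ref{eCochain}) form a coset of $\Hom(\mathcal{G}_d, (\Z/3\Z)^n)$ by Lemma \ref{lLift}. By the Kronecker--Weber theorem, the abelianization of $\mathcal{G}_d$ is $\prod_{p \mid 3d} \Z_p^\ast$, where the factor $\Z_p^\ast$ is the inertia group at $p$. So the number of homomorphisms $\psi: \mathcal{G}_d \rightarrow G_n$ with $\phi \circ \psi = \rho$ is
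\[
|\Hom(\mathcal{G}_d, B)| = 27^n \prod_{p \mid d} |B[p - 1]|.
\]
All of them ramify at $3$. By M\"obius inversion, exactly $27^n f_B(d)$ of them have $\mathfrak{f}(\psi) = 3d$, where $f_B$ is the multiplicative function supported on squarefree integers with
\[
f_B(p) := |B[p - 1]| - 1 = (9^n - 1)\mathbf{1}_{p \equiv 4, 7 \bmod 9} + (27^n - 1)\mathbf{1}_{p \equiv 1 \bmod 9}.
\]
The average of $f_B(p)$ is $\alpha$, so equation (\ref{eSD}) with $x = X/3$ gives the stated main term.

It remains to discard the $\psi = (c, \rho, a)$ that are not surjective. Since $G_n$ is a $3$-group, the image of such a $\psi$ is killed by a non-zero homomorphism $G_n \rightarrow \Z/3\Z$. The elements of $(\Z/3\Z)^n \times \{0\} \times \{0\}$ are commutators and $\rho \neq 0$, so $\lambda \circ a$ is a multiple of $\rho$ for one of the finitely many non-zero homomorphisms $\lambda: (\Z/9\Z)^n \rightarrow \Z/3\Z$. Then $a(\Z_p^\ast) \subseteq \ker(\lambda)$ for all $p \mid d$. By the count above, the number of $\psi$ with this last property and $\mathfrak{f}(\psi) = 3d$ is $27^n f_{B'}(d)$, where $B' := (\Z/3\Z)^n \times \ker(\lambda)$. We have $f_{B'}(p) \leq f_B(p)$ for all $p$, and $0 < f_{B'}(p) < f_B(p)$ for $p \equiv 1 \bmod 9$. By equation (\ref{eSD}), these $\psi$ contribute a smaller power of $\log X$.
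\end{proof}

Finally, we check that this exponent is too large for Conjecture \ref{cMalle}, as found in \cite[Section 4]{KP}. Conjugating $(c, t, a)$ by $(c', t', a')$ adds $t' \bar{a} - t \bar{a}'$ to $c$. Taking powers prime to $3$ moves $(t, a)$ through six values if $\bar{a} \neq 0$, and through two values if $\bar{a} = 0$ and $t \neq 0$. For $G_n - \{\text{id}\}$ this gives
\[
\begin{array}{l|cccc}
& t = 0, \ \bar{a} = 0 & t = 0, \ \bar{a} \neq 0 & t \neq 0, \ \bar{a} = 0 & t \neq 0, \ \bar{a} \neq 0 \\ \hline
\text{number of elements} & 9^n - 1 & 27^n - 9^n & 2 \cdot 9^n & 2(27^n - 9^n) \\
\text{$\sim$-class size at least} & 2 & 18 & 2 \cdot 3^n & 6 \cdot 3^n
\end{array}
\]
Summing the four quotients yields $b(G_n, \Q) + 1 \leq \alpha - 3^{n - 2}(9^n - 4 \cdot 3^n - 6)$, which is less than $\alpha$ for all $n \geq 2$.

\end{document}
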